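\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TV}{\mathrm{TV}}

\title{The Sharp Limit on Speeding Up a Markov Chain by Breaking Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much lifting a reversible Markov chain, or breaking detailed balance on the same state space, can shorten its total variation mixing time. If the modified chain is within \(o(1)\) of equilibrium after \(T\) steps, then the reversible chain mixes in time at most
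\[
        \left(\frac1{2\pi^2}+o(1)\right)T^2\log\frac1{\mu_{\min}},
\]
where \(\mu_{\min}\) is its least stationary probability, and this bound is attained. The square-root bound of Chen, Lov\'asz and Pak therefore needs its full logarithmic factor. We also show that the largest speedup from orienting a bounded-degree graph is cubic, and that for random walks on groups it is exponential.
\end{abstract}

\section{Introduction}

Let \(K\) be a reversible Markov chain on a finite set, with stationary law \(\mu\). There are two standard ways to accelerate it. One can pass to a \emph{lift} \(P\), which splits each state into several and has the same stationary flows once they are merged again. One can also keep the state space and choose a nonreversible chain \(P\) whose \emph{additive reversibilization} \((P+P^*)/2\) is \(K\). Write \(d_P(T)\) for the worst-case total variation distance of \(P\) from equilibrium after \(T\) steps, write \(\tau(K)\) for the mixing time of \(K\), and put
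\[
        L(K)=\log\frac1{\min_x\mu(x)}.
\]
Precise definitions are in Section~\ref{sec:setup}. A theorem of Chen, Lov\'asz and Pak~\cite{CLP} implies that every lift satisfies
\begin{equation}\label{eq:CLP}
        d_P(T)\le\frac14
        \quad\Longrightarrow\quad
        \tau(K)\le C\,T^2L(K).
\end{equation}
This is often summarized by saying that the speedup is at most quadratic. The summary ignores the factor \(L(K)\), which for a system with many coordinates is typically as large as the number of coordinates.

Our main theorem gives the optimal form of \eqref{eq:CLP} for both kinds of acceleration.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every \(\eta>0\) there are \(\varepsilon>0\) and \(N<\infty\) with the following property. Let \(K\) be reversible, and suppose that \(P\) is a lift of \(K\) or that \(K=(P+P^*)/2\). If \(d_P(T)\le\varepsilon\), \(T\ge N\) and \(L(K)\ge N\), then
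\[
        \tau(K)\le\left(\frac1{2\pi^2}+\eta\right)T^2L(K).
\]
\item Let \(L_T/\log T\to\infty\) and \(L_T\le\exp(T^{1/10})\). There are chains \(P_T\) and reversible chains \(K_T\) such that, as \(T\to\infty\), we have \(d_{P_T}(T)\to0\), \(L(K_T)\sim L_T\) and
\[
        \tau(K_T)=\left(\frac1{2\pi^2}+o(1)\right)T^2L(K_T).
\]
There are such examples in which \(P_T\) is a lift of \(K_T\), and such examples in which \(K_T=(P_T+P_T^*)/2\).
\end{enumerate}
\end{theorem}

The constant refers to the limit \(\varepsilon\to0\). For a fixed \(\varepsilon\le1/4\), part (b) shows that \(T^2L(K)\) is the correct order, but we do not find the best constant.

The chains in part (b) have very uneven stationary laws. The next two results show that the quadratic rule also fails for simple random walks and for walks on groups, and they say what replaces it. A digraph, with loops allowed, is \emph{Eulerian} if it is connected and each vertex has equal in-degree and out-degree. If \(P\) is its simple random walk, then \((P+P^*)/2\) is the simple random walk that ignores the orientation.

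\begin{theorem}\label{thm:cubic}
For infinitely many \(n\) there is an Eulerian digraph on \(n\) vertices, with out-degrees at most \(3\), whose simple random walk \(P\) satisfies
\[
        d_P(\lceil C\log n\rceil)\le\frac14,
        \qquad
        \tau\left(\frac{P+P^*}2\right)\ge c\log^3n.
\]
Conversely, on any Eulerian digraph with out-degrees at most \(D\), the inequality \(d_P(T)\le1/4\) implies \(\tau((P+P^*)/2)\le C_DT^3\).
\end{theorem}

\begin{theorem}\label{thm:group}
For every large \(T\) there is a random walk \(P\) on a symmetric group with
\[
        d_P(T)\le\frac14,
        \qquad
        \tau\left(\frac{P+P^*}2\right)\ge e^{T/11}.
\]
Conversely, for any chain, \(d_P(T)\le1/4\) implies \(\tau((P+P^*)/2)\le CT2^T\).
\end{theorem}

For the lower bound in Theorem~\ref{thm:main} we build a discrete Hamiltonian sampler. Its position \(u\in(0,L]\) has weight \(e^{-u}\), and its momentum \(s\) has kinetic energy close to
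\[
        \phi(s)=-2\log\cos\frac{\pi s}T.
\]
The momentum grows by one in each step, and the velocity \(\phi'(s)\) blows up at \(s=T/2\). Hence the sampler leaves the region of small weight within \(T\) steps, wherever it starts. In the reversible chain the position is instead a random walk, whose drift is half the Fisher information of the momentum law. This drift is \(2\pi^2/T^2\), so crossing the interval takes time \(T^2L/(2\pi^2)\).

For the upper bound we regard \(P\), acting on functions of mean zero, as a contraction whose \(T\)-th power is small. The numerical range of such an operator stays at distance about \(\pi^2/(2T^2)\) from \(1\). This bounds the spectral gap \(\gamma\) of \(K\) from below. An \(L^p\) estimate with \(p\) close to \(1\) then gives \(\tau(K)\le(1+o(1))L(K)/(4\gamma)\), which is half of what the usual \(L^2\) estimate gives.

Quadratic acceleration by lifting was established by Diaconis--Holmes--Neal~\cite{DHN}, and the use of reversibilizations to bound mixing goes back to Fill~\cite{Fill}. Chen--Lov\'asz--Pak~\cite{CLP} proved \eqref{eq:CLP} for mixing times defined by stopping rules. They showed that the power \(T^2\) is needed, and that a reversible lift can gain a factor of order \(L/\log L\). Hermon--Peres~\cite{HP} showed that merging states of a reversible chain can cost a factor of order \(L\). Each of these examples accounts for one factor in \eqref{eq:CLP}. To our knowledge, it was not known whether the two factors can occur together. Limits on acceleration in terms of conductance and of relaxation times are studied in \cite{AST,Chatterjee,EL}. Our numerical range estimate is a quantitative version of a lemma of An--Pan~\cite[Lemma~6]{AnPan}, which extends an inequality of Haagerup--de la Harpe~\cite{HH}; see also \cite{BC}. The sampler is a discrete relative of randomized Hamiltonian Monte Carlo \cite{BRSS,LFR}, and its momentum law is the classical minimizer of Fisher information on an interval~\cite{Bickel}. Stretching edges to slow down a walk, as we do for Theorem~\ref{thm:cubic}, is a device used in \cite{DP,HP}.

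\subsection*{Statement of AI use}
An AI system found the proofs and wrote this paper. The arguments have not been checked by a human or by a proof assistant.

\section{Setup and notation}\label{sec:setup}

All chains are irreducible, on finite sets with at least two elements. The letters \(c,C\) denote positive absolute constants, which may change from line to line. Logarithms are natural unless a base is shown.

\subsection{Mixing times}

For a chain \(P\) with stationary law \(\hat\mu\) and an integer \(t\ge0\), let
\[
        d_P(t)=\max_x\|P^t(x,\cdot)-\hat\mu\|_{\TV}.
\]
Applying a Markov kernel does not increase total variation distance, and
\begin{equation}\label{eq:submult}
        d_P(s+t)\le2\,d_P(s)\,d_P(t);
\end{equation}
see \cite[Chapter~4]{LP}.

We run the reversible chain \(K\) in continuous time at rate one, so that periodicity cannot be the cause of slow mixing. Thus
\[
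        \tau(K)=\inf\left\{t\ge0:\max_x\|e^{t(K-I)}(x,\cdot)-\mu\|_{\TV}\le\frac14\right\}.
\]
By convexity, a lower bound on \(\tau(K)\) may be proved with a random starting point. The Dirichlet form and the spectral gap of \(K\) are
\[
        \mathcal E(f,g)=\frac12\sum_{x,y}\mu(x)K(x,y)(f(x)-f(y))(g(x)-g(y)),
        \qquad
        \gamma(K)=\inf_{f}\frac{\mathcal E(f,f)}{\Var_\mu f},
\]
where the infimum is over nonconstant real functions.

\subsection{Lifts and reversibilizations}

Let \(K\) live on \(V\) and let \(P\) live on \(\hat V\). Following \cite{CLP}, we call \(P\) a lift of \(K\) if there is a surjection \(F:\hat V\to V\) such that
\begin{equation}\label{eq:lift}
        \mu(x)K(x,y)=\sum_{\hat x\in F^{-1}(x)}\ \sum_{\hat y\in F^{-1}(y)}\hat\mu(\hat x)P(\hat x,\hat y)
        \qquad\text{for all }x,y\in V.
\end{equation}
The time reversal of \(P\) is \(P^*(x,y)=\hat\mu(y)P(y,x)/\hat\mu(x)\). When \(K=(P+P^*)/2\), we let \(F\) be the identity map. In both cases \(F\) pushes \(\hat\mu\) forward to \(\mu\), and
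\begin{equation}\label{eq:forms}
        \mathcal E(f,f)=\langle f\circ F,(I-P)(f\circ F)\rangle_{L^2(\hat\mu)}
        \qquad\text{for all }f:V\to\R.
\end{equation}

\section{The lower bound}

In this section \(T\to\infty\), and \(L=L_T\) is as in Theorem~\ref{thm:main}(b). Put
\[
        \ell=T^{3/4},\qquad h=T^{-3},\qquad q=T^{-5/4},\qquad \kappa=\log(TL),
\]
\[
        M=\left\lfloor\frac{T-1}2\right\rfloor,\qquad m=2(M-5\ell\kappa).
\]
The assumptions on \(L\) give \(\kappa=o(L)\) and \(\kappa=O(T^{1/10})\). In particular \(m\sim T\).

\begin{lemma}\label{lem:profile}
For large \(T\) there is an even function \(\phi:\Z\to h\Z\) such that \(Z=\sum_se^{-\phi(s)}\sim T/2\), and the probability measure \(g(s)=e^{-\phi(s)}/Z\) has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(|\phi(s+1)-\phi(s)|\le2/\ell\) for all \(s\), and \(0\le\phi(s)\le6\kappa\) for \(|s|\le M\).
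\item \(g(\{s:|s|>M-\ell\})\le(TL)^{-4}\).
\item \(J:=\sum_sg(s)(\phi(s+1)-\phi(s))^2\le(4\pi^2+o(1))/T^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Define \(s_0\in(0,m/2)\) by
\[
        \frac{2\pi}m\tan\frac{\pi s_0}m=\frac1\ell.
\]
Then
\[
        \frac m2-s_0=\frac m\pi\arctan\frac{2\pi\ell}m\le2\ell,
        \qquad
        \cos^2\frac{\pi s_0}m=\frac1{1+(m/(2\pi\ell))^2}.
\]
Let \(\psi:\R\to[0,\infty)\) be given by
\[
        \psi(s)=
        \begin{cases}
        -2\log\cos(\pi s/m),&|s|\le s_0,\\
        \psi(s_0)+(|s|-s_0)/\ell,&|s|>s_0.
        \end{cases}
\]
This function is even and \(1/\ell\)-Lipschitz. Set \(\phi(s)=h\lfloor\psi(s)/h\rfloor\). Property (i) follows from \(h\le1/\ell\) and
\[
        \psi(M)\le\log\bigl(1+(m/(2\pi\ell))^2\bigr)+2+5\kappa\le6\kappa.
\]

Splitting the integrals at \(\pm s_0\), we find
\[
        \int_\R e^{-\psi}=\frac m2+O(\ell),
        \qquad
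        \int_\R e^{-\psi}(\psi')^2
        \le\frac{4\pi^2}{m^2}\int_{-m/2}^{m/2}\sin^2\frac{\pi s}m\,ds+\frac2\ell\cos^2\frac{\pi s_0}m
        =\frac{2\pi^2+o(1)}m.
\]
Since \(|\phi(s)-\psi(x)|\le2/\ell\) for \(x\in[s,s+1]\), the first identity gives \(Z\sim T/2\). If \(|s|>M-\ell\), then \(|s|-s_0\ge4\ell\kappa\). The mass of these \(s\) is therefore \(O(\ell/T)e^{-4\kappa}\), which proves (ii). Finally, the Cauchy--Schwarz inequality on each interval \([s,s+1]\) gives
\[
        \sum_sg(s)(\psi(s+1)-\psi(s))^2
        \le\frac{e^{2/\ell}}Z\int_\R e^{-\psi}(\psi')^2
        \le\frac{4\pi^2+o(1)}{T^2}.
\]
The increments of \(\phi\) and \(\psi\) differ by at most \(h=o(1/T)\). So (iii) follows from the triangle inequality in \(L^2(g)\).
\end{proof}

We now define the chain. On \(h\Z\times\Z\), consider the weight and the bijection
\[
        w(u,s)=e^{-u}g(s),
        \qquad
        U(u,s)=\bigl(u+\phi(s)-\phi(s+1),\,s+1\bigr).
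\]
The map \(U\) conserves the energy \(u+\phi(s)\), so it preserves \(w\). Let
\[
        B=\{(u,s)\in h\Z\times\Z:0<u\le L,\ |s|\le M\},
        \qquad
        \hat V=B\cup\{*\},
\]
where the extra state has weight \(w(*)=T/h\). Let \(\hat\mu\) be the probability measure on \(\hat V\) proportional to \(w\). Since \(w(B)\le1/h\),
\begin{equation}\label{eq:star}
        \hat\mu(*)\ge1-\frac1T.
\end{equation}

Define a kernel \(P_0\) as follows. From \(x\in B\), it moves to \(Ux\) if \(Ux\in B\), and to \(*\) otherwise. From \(*\), it moves to each \(y\in B\) with \(U^{-1}y\notin B\) with probability \(w(y)/w(*)\), and otherwise it stays at \(*\). Started from the weights \(w\), each \(y\in B\) receives total flow \(w(y)\), so \(P_0\) preserves \(\hat\mu\). Its reversal \(P_0^*\) has the same description with \(U^{-1}\) in place of \(U\).

Let \(R\) be the kernel that fixes \(*\) and sends \((u,s)\) to \((u,s')\), where \(s'\) is drawn from \(g\) conditioned on \([-M,M]\). It is reversible with respect to \(\hat\mu\). Our chain is
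\[
        P=(1-q)P_0+qR.
\]
It is irreducible, because every orbit of \(U\) leaves \(B\) in both directions.

We compare \(P\) with two chains. Let \(K^{(1)}\) be defined by \eqref{eq:lift} with \(F(u,s)=u\) and \(F(*)=*\), and let
\[
        K^{(2)}=\frac{P+P^*}2.
\]
The flip \((u,s)\mapsto(u,-s)\) preserves \(w\), \(B\), \(R\) and \(F\), and it conjugates \(U\) to \(U^{-1}\). Hence it conjugates \(P\) to \(P^*\), and the right side of \eqref{eq:lift} is symmetric in \(x,y\). Thus \(K^{(1)}\) is reversible and \(P\) is a lift of it. By Lemma~\ref{lem:profile}(i),
\begin{equation}\label{eq:Lvalue}
        L(K^{(i)})=L+O(\kappa)\sim L,\qquad i=1,2.
\end{equation}

\begin{lemma}\label{lem:fast}
We have \(d_P(T)\le2T^{-1/4}\).
\end{lemma}

\begin{proof}
With probability at least \(1-qT\), the first \(T\) steps all use \(P_0\). Each such step inside \(B\) increases \(s\) by one, so the chain then visits \(*\) by time \(2M+1\le T\). By \eqref{eq:star}, \(\|P^t(*,\cdot)-\hat\mu\|_{\TV}\le1/T\) for every \(t\ge0\). The strong Markov property gives \(d_P(T)\le qT+1/T\).
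\end{proof}

The next lemma controls the motion of \(u\) between two refreshments of the momentum.

\begin{lemma}\label{lem:increment}
Let \(s\) have law \(g\), and let \(Y\) be an independent symmetric integer-valued random variable with \(\E[Y^2e^{2|Y|/\ell}]<\infty\). Then \(\Delta=\phi(s+Y)-\phi(s)\) satisfies
\[
        \E\Delta^2\le J\,\E\bigl[Y^2e^{2|Y|/\ell}\bigr],
        \qquad
        0\le\E\Delta\le\frac12\E\Delta^2.
\]
\end{lemma}

\begin{proof}
Let \(y\ge1\). By Lemma~\ref{lem:profile}(i), \(g(s)\le e^{2y/\ell}g(s+j)\) for \(0\le j<y\). The Cauchy--Schwarz inequality therefore gives
\[
\begin{aligned}
        \sum_sg(s)(\phi(s+y)-\phi(s))^2
        &\le y\sum_{j=0}^{y-1}\sum_sg(s)(\phi(s+j+1)-\phi(s+j))^2\\
        &\le y^2e^{2y/\ell}J.
\end{aligned}
\]
The left side is even in \(y\), so the first claim follows.

Let \(p\) be the law of \(Y\). Since \(p\) is symmetric,
\[
        \E\Delta=\frac12\sum_{s,s'}p(s'-s)\,(g(s)-g(s'))\log\frac{g(s)}{g(s')}.
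\]
The logarithmic mean is at most the arithmetic mean, so
\[
        0\le(a-b)\log\frac ab\le\frac{a+b}2\log^2\frac ab
        \qquad\text{for }a,b>0.
\]
Inserting this and using the symmetry of \(p\) again proves the second claim.
\end{proof}

\begin{proposition}\label{prop:lower}
For \(i=1,2\),
\[
        \tau(K^{(i)})\ge\left(\frac1{2\pi^2}-o(1)\right)T^2L.
\]
\end{proposition}

\begin{proof}
We first describe a free version of each continuous-time chain. In it the boundary of \(B\) is ignored, and momenta are drawn from \(g\) without conditioning. Time is divided into independent blocks of exponential length with some rate \(\lambda\). In each block a fresh momentum \(s\) is drawn, and the position \(u\) decreases by an amount \(\Delta\).

For \(K^{(1)}\) we have \(\lambda=1\). Here \(\Delta=\phi(s+1)-\phi(s)\) with probability \(1-q\), and \(\Delta=0\) otherwise. As \(\phi\) is even, \(\Delta\) has the law in Lemma~\ref{lem:increment} for a variable \(Y\) with \(|Y|\le1\).

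For \(K^{(2)}\), the blocks are separated by the uses of \(R\), so \(\lambda=q\). At time \(t\) within a block, the state is
\[
        U^{Y_t}(u,s)=\bigl(u+\phi(s)-\phi(s+Y_t),\,s+Y_t\bigr),
\]
where \(Y_t\) is a simple random walk with jump rate \(1-q\). Let \(\zeta\) be the length of the block, and put \(Y=Y_\zeta\). Then \(\E Y^2\le1/q\). Since \(\cosh\sqrt q-1\le q\), the processes \(\exp(\pm\sqrt q\,Y_t-qt)\) are supermartingales. Optional stopping gives
\begin{equation}\label{eq:blocktail}
        \Prob\Bigl(\sup_{t\le\zeta}|Y_t|\ge y\Bigr)\le2e^{-\sqrt q\,y}.
\end{equation}
Because \(\ell\sqrt q=T^{1/8}\to\infty\), it follows that
\[
        \E\bigl[Y^2(e^{2|Y|/\ell}-1)\bigr]
        \le\frac2\ell\,\E\bigl[|Y|^3e^{2|Y|/\ell}\bigr]
        =O(\ell^{-1}q^{-3/2})=o(1/q).
\]

In both cases, Lemmas~\ref{lem:profile} and~\ref{lem:increment} now give
\begin{equation}\label{eq:moments}
        \E\Delta^2\le\frac{4\pi^2+o(1)}{\lambda T^2},
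        \qquad
        0\le\E\Delta\le\frac{2\pi^2+o(1)}{\lambda T^2}.
\end{equation}
Fix \(0<\theta<1/4\). Start at the position \(u_0=h\lfloor(1-\theta)L/h\rfloor\) with a fresh momentum, and consider the first
\[
        n=\left\lfloor(1-3\theta)\frac{\lambda T^2L}{2\pi^2}\right\rfloor
\]
blocks. Let \(S_k\) be the sum of the first \(k\) decrements. By \eqref{eq:moments}, we have \(0\le\E S_k\le(1-3\theta+o(1))L\) for \(k\le n\), and \(\Var S_n=O(L)\). By Kolmogorov's maximal inequality, with probability \(1-o(1)\),
\[
        \theta L\le u_0-S_k\le(1-\theta/2)L
        \qquad\text{for all }k\le n.
\]

By Lemma~\ref{lem:profile}(ii) and \(n\le T^2L\), with probability \(1-o(1)\) all the fresh momenta in these blocks satisfy \(|s|\le M-\ell\). By \eqref{eq:blocktail}, the probability that the momentum moves by \(\ell\) or more within one of the blocks is at most
\[
        2T^2L\,e^{-T^{1/8}}=o(1).
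\]
When it moves by less than \(\ell\), the position moves by at most \(2\). So with probability \(1-o(1)\), the free process uses only states in \(B\) during these \(n\) blocks.

A sample from \(g\) and a sample from \(g\) conditioned on \([-M,M]\) can be coupled to agree whenever the first lies in \([-M,M]\). Under this coupling, the true chain agrees with the free one on the event above, and in particular it avoids \(*\). The \(n\) blocks last for time \((1+o(1))n/\lambda\) in probability. Hence at time
\[
        t=(1-4\theta)\frac{T^2L}{2\pi^2}
\]
the chain is at \(*\) with probability \(o(1)\). Comparing with \eqref{eq:star}, we get \(\tau(K^{(i)})\ge t\) for large \(T\). Now let \(\theta\downarrow0\).
\end{proof}

\section{Two spectral lemmas}

Haagerup and de la Harpe~\cite{HH} proved that a contraction with \(S^m=0\) has numerical radius at most \(\cos(\pi/(m+1))\). An and Pan~\cite[Lemma~6]{AnPan} showed by a compactness argument that the constant \(\pi^2/2\) survives when \(S^m\) is merely small. We give a direct proof with an explicit error term. It uses the standard model of a contraction as a part of a shift.

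\begin{lemma}\label{lem:range}
Let \(S\) be a contraction on a real Hilbert space. Suppose that \(\|S^m\|\le\delta\) for some integer \(m\ge1\) and some \(0<\delta\le1/4\). Then every unit vector \(f\) satisfies
\[
        \langle f,(I-S)f\rangle
        \ge(1-2\sqrt\delta)^2\left(1-\cos\frac\pi{(1+\delta)m+1}\right).
\]
\end{lemma}

\begin{proof}
For \(k\ge0\), put \(v_k=(I-S^*S)^{1/2}S^kf\) and \(a_k=\|v_k\|\). Put \(a_{-1}=0\). We have \(S^kf\to0\) and
\[
        \langle v_k,v_{k'}\rangle=\langle S^kf,S^{k'}f\rangle-\langle S^{k+1}f,S^{k'+1}f\rangle.
\]
Summing the telescoping series gives
\[
        \sum_{k\ge0}a_k^2=1,
        \qquad
        \sum_{k\ge m}a_k^2\le\delta^2,
        \qquad
        \langle f,Sf\rangle=\sum_{k\ge0}\langle v_k,v_{k+1}\rangle\le\sum_{k\ge0}a_ka_{k+1}.
\]
Consequently
\begin{equation}\label{eq:energy}
        2\langle f,(I-S)f\rangle\ge\sum_{k\ge0}(a_k-a_{k-1})^2.
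\end{equation}

Among the \(\lceil\delta m\rceil\) indices starting at \(m\), there is one, say \(j\), with \(a_j^2\le\delta/m\). It satisfies \(m\le j\le(1+\delta)m\). Define
\[
        b_k=a_k-\frac{k+1}{j+1}a_j,\qquad -1\le k\le j.
\]
Then \(b_{-1}=b_j=0\), and the increments of \(b\) are those of \(a\) minus their average. The lowest Dirichlet eigenvalue of a path with \(j\) interior vertices is \(2-2\cos(\pi/(j+1))\), so
\[
        \sum_{k=0}^j(a_k-a_{k-1})^2
        \ge\sum_{k=0}^j(b_k-b_{k-1})^2
        \ge2\left(1-\cos\frac\pi{j+1}\right)\sum_{k=0}^{m-1}b_k^2.
\]
By the triangle inequality,
\[
        \Bigl(\sum_{k=0}^{m-1}b_k^2\Bigr)^{1/2}\ge\sqrt{1-\delta^2}-a_j\sqrt m\ge1-2\sqrt\delta.
\]
Together with \eqref{eq:energy}, these estimates prove the lemma.
\end{proof}

The second lemma is an instance of the method of Beckner-type inequalities; compare \cite{BT}. We include the proof because the constant matters here.

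\begin{lemma}\label{lem:quarter}
For every reversible chain \(K\) and every \(0<\beta\le1\),
\[
        \tau(K)\le\frac{1+\beta}{4\gamma(K)}\left(L(K)+\frac1\beta\log\frac8\beta\right).
\]
\end{lemma}

\begin{proof}
Write \(p=1+\beta\) and \(\gamma=\gamma(K)\). Fix a starting point, let \(f_t\) be the density at time \(t\) with respect to \(\mu\), and set \(\Phi(t)=\E_\mu f_t^p\). For \(a,b\ge0\), the Cauchy--Schwarz inequality applied to \(\int_b^ax^{p/2-1}\,dx\) gives
\[
        (a-b)(a^{p-1}-b^{p-1})\ge\frac{4(p-1)}{p^2}\bigl(a^{p/2}-b^{p/2}\bigr)^2.
\]
Also \(\E_\mu f_t^{p/2}\le1\) by Jensen's inequality. Hence, for \(t>0\),
\[
        \Phi'(t)=-p\,\mathcal E(f_t,f_t^{p-1})
        \le-\frac{4\beta}p\,\mathcal E(f_t^{p/2},f_t^{p/2})
        \le-\frac{4\beta\gamma}p\,(\Phi(t)-1).
\]
Since \(\Phi(0)\le e^{\beta L(K)}\), we get \(\Phi(t)-1\le\beta/8\) at the time \(t\) in the statement. The inequality \(x^p-x\ge\beta x\log x\) then gives \(\E_\mu[f_t\log f_t]\le1/8\). By Pinsker's inequality, the total variation distance at time \(t\) is at most \(1/4\).
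\end{proof}

\section{The upper bound}

Throughout this section \(K\) is reversible, and either \(P\) is a lift of \(K\) or \(K=(P+P^*)/2\).

\begin{proposition}\label{prop:gap}
Suppose that \(d_P(T)\le\varepsilon\), where \(0<\varepsilon\le1/64\), and put \(\delta=2\sqrt\varepsilon\). Then
\[
        \gamma(K)\ge(1-2\sqrt\delta)^2\left(1-\cos\frac\pi{(1+\delta)T+1}\right).
\]
\end{proposition}

\begin{proof}
Let \(S\) be the restriction of \(P\) to the functions of mean zero in \(L^2(\hat\mu)\). It is a contraction, and \(S^T\) acts by the kernel \(A(x,y)=P^T(x,y)-\hat\mu(y)\). This kernel satisfies
\[
        \sum_y|A(x,y)|\le2\varepsilon,
        \qquad
        \sum_x\hat\mu(x)|A(x,y)|\le2\hat\mu(y).
\]
By the Cauchy--Schwarz inequality,
\[
        \|Af\|^2\le2\varepsilon\sum_{x,y}\hat\mu(x)|A(x,y)|f(y)^2\le4\varepsilon\|f\|^2.
\]
Thus \(\|S^T\|\le\delta\). If \(f:V\to\R\) has mean zero and variance one, then so does \(f\circ F\). The claim now follows from \eqref{eq:forms} and Lemma~\ref{lem:range}.
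\end{proof}

In particular, we recover \eqref{eq:CLP} in both settings.

\begin{corollary}\label{cor:CLP}
If \(d_P(T)\le1/4\), then \(\tau(K)\le CT^2L(K)\).
\end{corollary}

\begin{proof}
By \eqref{eq:submult}, \(d_P(10T)\le2^{-10}\). Proposition~\ref{prop:gap} gives \(\gamma(K)\ge c/T^2\). Apply Lemma~\ref{lem:quarter} with \(\beta=1\), and use \(L(K)\ge\log2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix \(0<\theta<1\). If \(\varepsilon\) is small enough and \(T\) is large enough in terms of \(\theta\), then Proposition~\ref{prop:gap} gives
\[
        \gamma(K)\ge(1-\theta)\frac{\pi^2}{2T^2}.
\]
If \(L(K)\) is large enough in terms of \(\theta\), then Lemma~\ref{lem:quarter} with \(\beta=L(K)^{-1/2}\) gives
\[
        \tau(K)\le(1+\theta)\frac{L(K)}{4\gamma(K)}
        \le\frac{1+\theta}{1-\theta}\cdot\frac{T^2L(K)}{2\pi^2}.
\]
Choosing \(\theta\) small in terms of \(\eta\) proves (a).

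For (b), take the chain \(P\) of Section~3, together with \(K^{(1)}\) or \(K^{(2)}\). Lemma~\ref{lem:fast} and \eqref{eq:Lvalue} give the first two assertions. Proposition~\ref{prop:lower} gives the lower bound on the mixing time, and part (a) gives the matching upper bound.
\end{proof}

\section{Graphs of bounded degree}

The digraph for Theorem~\ref{thm:cubic} imitates the sampler of Section~3. Weights are replaced by numbers of vertices, and velocities by lengths of paths. Let \(T\) be a large integer, and put
\[
        H=\lceil3\log_2T\rceil,
        \qquad
        \ell_i=\lceil T/i^2\rceil\quad(i\ne0).
\]
For \(T\le j\le3T\) and \(|i|\le H\), let \(V_{j,i}\) be a set of \(2^{j-|i|}\) vertices, called \emph{junctions} in column \(j\) and row \(i\). The sizes of two neighboring sets in this array differ by a factor of two. For each such pair, fix a two-to-one map from the larger set onto the smaller. Link each vertex of the larger set to its image as follows.
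\begin{itemize}
\item Between \(V_{j,i}\) and \(V_{j,i+1}\), a link is a single edge, directed toward row \(i+1\).
\item Between \(V_{j,i}\) and \(V_{j+1,i}\) with \(i\ne0\), a link is a path of \(\ell_i\) edges, called a \emph{lane}. It is directed toward column \(j+1\) if \(i>0\), and toward column \(j\) if \(i<0\). Row \(0\) has no lanes.
\end{itemize}
Away from the sides of the array, a junction has the following numbers of links.
\[
\begin{array}{c|cc|cc}
 &\text{vertical, in}&\text{lanes, in}&\text{vertical, out}&\text{lanes, out}\\ \hline
i>0&2&1&1&2\\
i=0&1&0&1&0\\
i<0&1&2&2&1
\end{array}
\]
On the sides of the array, replace each missing link by a dangling edge with the same direction. Call the result \(\Gamma\). Every vertex of \(\Gamma\) is balanced, so there are equally many incoming and outgoing dangling edges. For large \(T\), the number of vertices and the number of dangling edges are both at most \(2^{4T}\).

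Let \(r=4T+2\). Take the de Bruijn digraph on \(\{0,1\}^{2r}\), in which an edge deletes the first letter of a word and appends a new last letter. There are \(2^{4T}\) words of the form \(0^r1y1\) with \(y\in\{0,1\}^{r-2}\). Choose as many of them as there are outgoing dangling edges, and call them \emph{ports}. Attach one incoming and one outgoing dangling edge of \(\Gamma\) to each port.

This gives an Eulerian digraph with out-degrees at most \(3\) and with \(n\sim2^{2r}\) vertices, so that \(\log n\asymp T\). Let \(P\) be its simple random walk. The stationary law \(\mu\) is proportional to the out-degree. Hence the uniform law \(\nu\) on \(\{0,1\}^{2r}\) satisfies
\begin{equation}\label{eq:bulk}
        \|\nu-\mu\|_{\TV}=o(1).
\end{equation}

\begin{lemma}\label{lem:directed}
We have \(d_P(\lceil CT\rceil)\le1/4\).
\end{lemma}

\begin{proof}
At each junction, the walk leaves its row with probability at least \(1/3\), and inside \(\Gamma\) the row never decreases. So from any vertex of \(\Gamma\), the expected time to reach a port is at most
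\[
        T+1+3\sum_{0<|i|\le H}\ell_i\le CT.
\]

From a port, the walk takes a de Bruijn edge with probability \(2/3\). Suppose that it does. After \(s\) steps, with \(1\le s<2r\), the first \(r\) letters of the current word include letter \(r+1\) or letter \(2r\) of the port. Both of these equal \(1\), so the current word is not a port. After \(2r\) steps, the walk therefore has law exactly \(\nu\).

It follows that, from a port or from a vertex of \(\Gamma\), there is a stopping time \(\sigma\) with \(\E\sigma\le CT\) at which the position has law \(\nu\) and is independent of \(\sigma\). By \eqref{eq:bulk}, such a starting point \(x\) satisfies
\[
        \|P^t(x,\cdot)-\mu\|_{\TV}\le CT/t+o(1).
\]

Now start from any other word, and let \(p\) be the probability of visiting a port before time \(2r\). On the complementary event, the walk follows the de Bruijn walk, which is uniform at time \(2r\). Its law at time \(2r\) on that event is thus a measure \(\nu'\le\nu\) of mass \(1-p\). For every set \(A\),
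\[
        \nu'(A)-(1-p)\nu(A)\le p\,\nu'(A)\le p(1-p)\le\frac14.
\]
Combining the two events gives \(d_P(t)\le1/4+CT/(t-2r)+o(1)\) for \(t>2r\). This is at most \(3/10\) for some \(t=O(T)\), and then \(d_P(2t)\le1/4\) by \eqref{eq:submult}.
\end{proof}

\begin{lemma}\label{lem:undirected}
We have \(\tau((P+P^*)/2)\ge cT^3\).
\end{lemma}

\begin{proof}
Run the undirected walk in discrete time from a vertex of \(V_{2T,0}\). Record only the row and column of a junction, and the corresponding location along a lane. Until the walk reaches a side of the array, this record is a Markov chain with the following rules. From row \(0\), it moves to row \(\pm1\). From a junction in any other row, it steps toward row \(0\) with probability \(1/3\), away from row \(0\) with probability \(1/6\), into the right lane with probability \(1/3\), and into the left lane with probability \(1/6\). Along a lane it is a simple random walk. Extend these rules to all \((j,i)\in\Z^2\).

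The excursions of the extended chain from row \(0\) are independent and identically distributed, up to horizontal translation. We need three estimates for a single excursion.

First, at each change of row, the distance from row \(0\) decreases with probability \(2/3\). So the excursion reaches row \(\pm H\) with probability \(1/(2^H-1)\le2T^{-3}\).

Second, the expected number of sojourns in rows \(\pm k\) is \(3\cdot2^{-k}\). Indeed, this is the invariant measure of the distance from row \(0\), observed at changes of row and normalized to give mass one to \(0\). During a sojourn the expected number of entries into lanes is one, and each entry leads to a crossing with probability \(1/\ell_k\le k^2/T\). The expected number of lane crossings is thus at most
\[
        \sum_{k\ge1}3\cdot2^{-k}\frac{k^2}T=\frac{18}T.
\]

Third, with probability \(1/2\) the second step of the excursion enters a lane of length \(T\). The walk then reaches distance \(\lfloor T/2\rfloor\) along it with probability at least \(2/T\). By Kolmogorov's inequality, it then stays in the lane for \(\lfloor T^2/20\rfloor\) further steps with probability at least \(1/2\). So the excursion lasts at least \(T^2/20\) steps with probability at least \(1/(2T)\).

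Consider the first \(\lfloor T^2/200\rfloor\) excursions. With probability \(1-o(1)\), none of them reaches row \(\pm H\). By Markov's inequality, with probability at least \(0.91\) they contain fewer than \(T\) crossings, and so they avoid columns \(T\) and \(3T\). By Chebyshev's inequality, with probability \(1-o(1)\) at least \(T/800\) of them last \(T^2/20\) steps or more. Hence the walk stays in \(\Gamma\) for \(T^3/16000\) steps with probability at least \(0.9\).

In continuous time, the walk is therefore in \(\Gamma\) at time \(T^3/32000\) with probability at least \(0.9-o(1)\). Since \(\mu(\Gamma)=o(1)\) by \eqref{eq:bulk}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The first assertion follows from Lemmas~\ref{lem:directed} and~\ref{lem:undirected}, since \(\log n\asymp T\).

For the converse, consider an Eulerian digraph on \(n\) vertices with out-degrees at most \(D\). Every stationary probability lies between \(1/(Dn)\) and \(D/n\). After \(T\) steps the walk is supported on at most \(D^T\) vertices, so \(d_P(T)\le1/4\) forces \(D^{T+1}/n\ge3/4\). For \(K=(P+P^*)/2\), this gives \(L(K)\le\log(Dn)\le C_DT\). Corollary~\ref{cor:CLP} completes the proof.
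\end{proof}

\section{Random walks on groups}

In the preceding examples, the reversible chain is slow when it starts in a set of small stationary mass. For a random walk on a group, all starting points are equivalent.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Put \(t=\lfloor e^{T/10}\rfloor\), \(k=4^t\) and \(N=100k^2T^2\). Arrange \(kT+N\) cards in \(k\) belts of \(T\) cells each and a pool of \(N\) cells. Assign two pool cells to each belt, using different cells for different belts. Let \(a_b\) be the cyclic shift that runs through the \(T\) cells of belt \(b\) and then through its two pool cells.

One step of \(P\) shuffles the pool uniformly, applies \(\prod_ba_b^{e_b}\) with independent uniform exponents \(e_b\in\{1,2\}\), and shuffles the pool uniformly again. This is a random walk on the symmetric group of the cells.

Mark the \(kT\) cards that start on belts, and let \(\mathcal A\) be the set of arrangements in which all marked cards are in the pool. Any two such arrangements differ by a relabeling of the unmarked cards and a permutation of the pool cells. Because of the first and last shuffles, the law of the walk at time \(T\) is invariant under both operations. Conditioned on \(\mathcal A\), it is therefore uniform on \(\mathcal A\).

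The uniform measure of \(\mathcal A^c\) is at most \((kT)^2/N=1/100\). Under \(P\), every marked card reaches the pool within \(T\) steps. A card in the pool is moved onto a belt in a given step with probability at most \(2k/N\). So at time \(T\), the walk lies in \(\mathcal A^c\) with probability at most \(2k^2T^2/N=1/50\). Hence \(d_P(T)\le3/100\). This also shows that the walk is irreducible.

A step of \((P+P^*)/2\) is the same, except that all the exponents are multiplied by one common uniform sign. Let \(\sigma_1,\dots,\sigma_t\) be the signs in the first \(t\) steps. Define \(z_0=0\) and
\[
        z_j=z_{j-1}+\sigma_je_j^*,
        \qquad
        e_j^*=
        \begin{cases}
        2,&\sigma_jz_{j-1}<0,\\
        1,&\text{otherwise}.
        \end{cases}
\]
If \(|z_{j-1}|\ge2\), then \(|z_j|-|z_{j-1}|\) equals \(1\) or \(-2\) with equal probabilities. Otherwise \(|z_j|\le2\). Since \(\frac12(\frac32+\frac49)<1\), the process \((3/2)^{|z_j|}-2j\) is a supermartingale. Thus
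\[
        \Prob\Bigl(\max_{j\le t}|z_j|\ge T/3\Bigr)\le(1+2t)(3/2)^{-T/3}=o(1).
\]

Given the signs, each belt independently uses the exponents \(e_1^*,\dots,e_t^*\) with probability \(2^{-t}\). As \(k=4^t\), some belt does so with probability \(1-o(1)\). If also \(\max_{j\le t}|z_j|<T/3\), then the middle card of this belt is displaced by \(z_j\) after \(j\) steps and never leaves the belt. So with probability \(1-o(1)\), the walk stays in \(\mathcal A^c\) for \(t\) steps. In continuous time this gives
\[
        \tau\left(\frac{P+P^*}2\right)\ge\frac t2\ge e^{T/11}
\]
for large \(T\).

For the converse, let \(P\) be any chain with \(d_P(T)\le1/4\), and let \(K=(P+P^*)/2\). Any two rows of \(P^T\) share mass at least \(1/2\), and \(K^T\ge2^{-T}P^T\) entrywise. So any two rows of \(K^T\) share mass at least \(2^{-T-1}\), and
\[
        d_K(jT)\le(1-2^{-T-1})^j.
\]
This is at most \(1/8\) for \(j=2^{T+3}\). A rate-one Poisson process has at least \(T2^{T+3}\) jumps by time \(CT2^T\) with probability at least \(7/8\). Hence \(\tau(K)\le CT2^T\).
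\end{proof}

\end{document}
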